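\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[The topological type of an achievement set]{The topological type of an achievement set: sharp tests, the first Jones problem, and undecidability}
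\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sum x_n$ be a convergent series of positive nonincreasing terms with remainders $r_n$. Kakeya conjectured in 1914 that its set of subsums is a Cantor set whenever $x_n>r_n$ infinitely often. The counterexamples are exactly the series that generate Cantorvals. We prove the conjecture when $|x_n-r_n|^{1/n}$ converges to a number in $(0,1/2)$, with no restriction on the signs of $x_n-r_n$, and we show that it fails for every other pair of lower and upper limits in $[0,1/2]$. We also prove a ratio test, none of whose hypotheses can be omitted. In particular, the subsums of $\sum(2^{-n}+(-3)^{-n})$ form a Cantor set of positive measure, which solves the first Jones problem. We then show that the general problem of recognizing the topological type has no effective solution: no algorithm distinguishes Cantor sets from Cantorvals, even when $(x_n)$ is a linear recurrence sequence of rational numbers. One explicit sequence of this kind generates a Cantorval if and only if the $3n+1$ map has finitely many cycles on the positive integers.
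\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_n)_{n\ge1}$ be a sequence of positive numbers with finite sum. The \emph{achievement set} of $x$ is the compact perfect set
\[
E(x)=\Bigl\{\sum_{n\ge1}\varepsilon_nx_n:\varepsilon_n\in\{0,1\}\Bigr\}.
\]
Only three topological types occur: finite unions of closed intervals, Cantor sets, and Cantorvals \cite{GN,NS}. Thus an achievement set is a \emph{Cantorval} exactly when it contains an interval and has infinitely many gaps. How to read off the type from the sequence is the first problem in the survey of G{\l}{\k{a}}b and Prus-Wi{\'s}niowski, who call it the fundamental problem of the one-dimensional theory \cite[Problem~1]{GPW}.

The classical tool is the comparison of terms with remainders. Put
\[
r_n=\sum_{l>n}x_l,\qquad d_n=x_n-r_n.
\]
Kakeya \cite{Kakeya} proved that $E(x)$ is a finite union of intervals if $d_n\le0$ for all large $n$, and that the converse holds for nonincreasing sequences. He also proved that $E(x)$ is a Cantor set if $d_n>0$ for all large $n$, and he conjectured that infinitely many positive $d_n$ suffice. Cantorvals refute this conjecture. In fact, the signs of the $d_n$ carry no further information: every infinite and co-infinite set of indices equals $\{n:d_n>0\}$ both for a sequence that generates a Cantor set \cite{MM} and for a sequence that generates a Cantorval \cite{Now}.

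If $x_{n+1}/x_n$ converges to a limit other than $1/2$, Kakeya's theorems determine the type. Jones \cite{Jones} raised two problems about the limit $1/2$. The second asks whether a Cantorval can occur. It was answered affirmatively in \cite{PRISM} and, by means of hybrid series, by Pratsiovytyi, Vynnyshyn and Vynnyshyn \cite{PVV}. Dong \cite{Dong} showed that the resulting Cantorvals can even have boundaries of positive measure. Up to a constant factor, hybrid series can be arbitrarily small perturbations of $\sum2^{-n}$, so the size of a perturbation alone does not rule out a Cantorval. The \emph{first Jones problem} (\cite[p.~518]{Jones}, \cite[Problem~2]{GPW}) asks for the type generated by the perturbation
\begin{equation}\label{eq:jones}
x_n=\frac1{2^n}+\frac{(-1)^n}{3^n},
\end{equation}
and \cite[Problem~3]{GPW} asks the same question about
\begin{equation}\label{eq:problem3}
x_{2n-1}=\frac1{2^{2n-1}},\qquad x_{2n}=\frac1{2^{2n}+1}.
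\end{equation}

We show that Kakeya's conjecture becomes true when the absolute values $|d_n|$ decay regularly, whatever the signs may be. We also show that no effective criterion can cover all sequences, even among linear recurrence sequences such as \eqref{eq:jones}.

\begin{maintheorem}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $x$ be a summable sequence of positive numbers with $d_n>0$ for infinitely many $n$. Then $E(x)$ is a Cantor set under either of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lim|d_n|^{1/n}$ exists and lies in $(0,1/2)$;
\item $x_{n+1}/x_n\to1/2$, \ $\liminf2^nx_n<\infty$, \ and \ $\limsup|d_{n+1}/d_n|<1$.
\end{enumerate}
The sequences \eqref{eq:jones} and \eqref{eq:problem3} generate Cantor sets of positive measure.
\item Both tests are sharp. Let $0\le\alpha\le\beta\le1/2$. Unless $0<\alpha=\beta<1/2$, a Cantorval is generated by some decreasing sequence with
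\[
2^nx_n\to1,\qquad\liminf|d_n|^{1/n}=\alpha,\qquad\limsup|d_n|^{1/n}=\beta.
\]
None of the three conditions in \textup{(b)} can be omitted, and the last one cannot be weakened to $|d_{n+1}|\le|d_n|$.
\item There is no algorithm which, given a positive, nonincreasing and summable linear recurrence sequence of rational numbers, decides whether its achievement set is a Cantor set or a Cantorval. One explicit sequence of this kind generates a Cantorval if the $3n+1$ map has finitely many cycles on the positive integers, and a Cantor set otherwise.
\end{enumerate}
\end{maintheorem}

Part~(i) consists of Theorems~\ref{thm:ratio} and~\ref{thm:root} and Corollary~\ref{cor:jones}. Part~(ii) is Theorem~\ref{thm:sharp} together with Proposition~\ref{prop:ratio-sharp}, and part~(iii) is Theorem~\ref{thm:undecidable} together with Corollary~\ref{cor:collatz}.

To prove~(i), suppose that $E(x)$ contains an interval. Then, for infinitely many $n$, an interval of length comparable to $r_n$ is covered by a bounded number of translates of the achievement set of $(x_l)_{l>n}$. We take this number to be minimal. Over a long range of scales each translate is close to a binary grid. A positive $d_M$ opens a small gap in the first translate. Inside this gap we obtain a cover with fewer members, unless another translate overlaps itself at the same place. The hybrid series show that such coincidences can persist forever. To break them, we use the fact that crossing a grid point of level $N$ shifts the grid of a translate by $d_N$. By choosing on which side of that point to continue, we can keep two grids apart at a later scale, and we can repeat this choice indefinitely. These choices can be scheduled for all the translates at once, however rare the positive $d_M$ are.

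The examples in~(ii) are obtained by inserting a delay into the hybrid series of \cite{PVV}. That they contain intervals follows from the familiar argument with complete residue systems; see \cite{Nitecki} and \cite[Lemma~4.4]{Dong}.

For~(iii) we attach a series to every finite-to-one map $T$ of the positive integers. Its subsums are expansions in base $8$ whose digits satisfy one parity condition for each cycle of $T$, and they fill an interval exactly when there are finitely many cycles (Theorem~\ref{thm:cycles}). We combine this with the simulation of counter machines by maps of Collatz type, which is due to Minsky \cite{Minsky} and Conway \cite{Conway}. By contrast, for multigeometric series with integer coefficients and an integer base, the type can be read from a finite graph \cite{PVV2}. The closest undecidability result known to us is that of Jolivet and Kari \cite{JK}, on the interior of graph-directed self-affine sets in the plane. Their proof eliminates the runs of an automaton one at a time, and in this respect it resembles our proof of~(i).

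Section~\ref{sec:grids} compares tail sets with binary grids. Section~\ref{sec:regular} proves a general theorem, from which the two tests are derived in Section~\ref{sec:tests}. Section~\ref{sec:sharp} contains the examples. Section~\ref{sec:undecidable}, which can be read independently, treats undecidability.

\section{Tail sets and binary grids}\label{sec:grids}

Write $E=E(x)$, and let $E_n$ be the achievement set of $(x_l)_{l>n}$. Lebesgue measure is denoted by $\lambda$. In this section we assume that the numbers
\[
\omega_n=\sum_{l>n}|d_l|
\]
are finite. They measure how far a tail of the series is from a binary series.

\begin{lemma}\label{lem:straight}
For every $n\ge0$ and all $\varepsilon_l\in\{0,1\}$,
\[
\Bigl|\sum_{l>n}\varepsilon_lx_l-r_n\sum_{l>n}\varepsilon_l2^{n-l}\Bigr|\le\omega_n.
\]
\end{lemma}

\begin{proof}
For $l\ge n$ put $\sigma_l=\sum_{i>l}\varepsilon_i2^{l-i}\in[0,1]$ and $y_l=\sum_{n<i\le l}\varepsilon_ix_i+r_l\sigma_l$. We have to compare $\lim y_l$ with $y_n$. Since $r_{l-1}=x_l+r_l$ and $\sigma_{l-1}=(\varepsilon_l+\sigma_l)/2$, we get $y_l-y_{l-1}=(\varepsilon_l-\sigma_l)d_l/2$. Now sum over $l>n$.
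\end{proof}

A \emph{piece of level $n$} is a translate $P=f+E_n$ with $f\in\R$, and its \emph{hull} is $[f,f+r_n]$. For $m\ge n$, the piece $P$ is the union of its $2^{m-n}$ \emph{subpieces of level $m$},
\[
P_q=f+\sum_{n<l\le m}\varepsilon_lx_l+E_m,\qquad q=\sum_{n<l\le m}\varepsilon_l2^{m-l}.
\]
Subpieces given by different words $\varepsilon_{n+1}\dots\varepsilon_m$ are regarded as different. With $\ell=2^{n-m}r_n$, Lemma~\ref{lem:straight} gives
\begin{equation}\label{eq:grid}
|\min P_q-f-q\ell|\le\omega_n,\qquad|\max P_q-f-(q+1)\ell|\le\omega_n,\qquad|r_m-\ell|\le\omega_n.
\end{equation}
Let $\Gamma_m(P)$ be the set of endpoints of the hulls of all subpieces of level $m$. It lies within distance $\omega_n$ of the progression $\min P+\ell\Z$, and it increases with $m$. If $Q$ is a subpiece of $P$ of level at most $m$, then $\Gamma_m(Q)\subset\Gamma_m(P)$.

\begin{lemma}\label{lem:overlap}
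Let $P$ be a piece of level $n$, let $m\ge n$, and let $U$ be an interval of length greater than $2\omega_n$. Then $U$ is contained in the hull of at most one subpiece of $P$ of level $m$. If $U\cap\Gamma_m(P)=\varnothing$, then $U$ is contained in every such hull that it meets, and hence it meets at most one.
\end{lemma}

\begin{proof}
For $q<q'$, every point common to the hulls of $P_q$ and $P_{q'}$ lies in $[\min P_{q'},\max P_q]$, and $\max P_q-\min P_{q'}\le2\omega_n$ by~\eqref{eq:grid}. The second assertion holds because $U$ contains no endpoint of a hull.
\end{proof}

\begin{lemma}[Refinement of a cover]\label{lem:refine}
Let $k\ge1$ and $\gamma=1/(12k)$. Let $I$ be an open interval, and let at most $k$ pieces $P^i$ of level $n$ be given. Suppose that $m\ge n$ satisfies
\[
r_m\le|I|,\qquad\gamma r_m>2\omega_n.
\]
Then there is an open interval $I'\subset I$ of length $\gamma r_m$ with the following property: for each $i$, the hull of at most one subpiece of $P^i$ of level $m$ meets $I'$, and such a hull contains $I'$.
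\end{lemma}

\begin{proof}
By~\eqref{eq:grid} we have $\ell=2^{n-m}r_n\ge r_m/2$. An open subinterval of $I$ of length $r_m/2$ therefore contains at most one point of each progression $\min P^i+\ell\Z$. So it contains an open interval of length $r_m/(4k)=3\gamma r_m$ that avoids all these progressions. Let $I'$ be the open middle third of that interval. Its distance from the progressions exceeds $\omega_n$, so it avoids every $\Gamma_m(P^i)$, and Lemma~\ref{lem:overlap} applies.
\end{proof}

\section{Kakeya's conjecture for regular sequences}\label{sec:regular}

Our two tests measure the decay of $|d_n|$ with different precision. To treat them together, we group the indices into blocks $t_j<n\le t_{j+1}$ and refer to the number $j$ of a block as a \emph{time}.

\begin{definition}\label{def:regular}
A sequence $x$ of positive numbers is \emph{regular} if $x_{n+1}/x_n\to1/2$ and there are a strictly increasing sequence of integers $(t_j)$, an integer-valued function $\phi$ and an integer $H\ge1$ such that, with $R_j=r_{t_j}$, the following conditions hold for large $j$:
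\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item $\phi(j)-j\to\infty$;
\item $\phi(j)\le\phi(j+1)$ and $\phi(j)<\phi(j+H)$;
\item $\omega_{t_j}\le R_{\phi(j)}$, and $|d_n|\ge R_{\phi(j)+H}$ for $t_j<n\le t_{j+1}$.
\end{enumerate}
\end{definition}

Thus $\phi(j)$ is, up to a bounded error, the time at which the remainders become as small as the numbers $|d_n|$ of the $j$-th block.

\begin{theorem}\label{thm:regular}
Let $x$ be a regular sequence with $\liminf2^nx_n<\infty$. If $d_n>0$ for infinitely many $n$, then $E(x)$ is a Cantor set.
\end{theorem}

For the rest of this section we assume the hypotheses of the theorem and suppose, seeking a contradiction, that $E$ contains an interval $J$. All levels and times are understood to be sufficiently large. Since $x_{n+1}/x_n\to1/2$, we have $x_n/r_n\to1$, and therefore
\begin{equation}\label{eq:basic}
\tfrac13r_n\le r_{n+1}\le\tfrac23r_n,\qquad\omega_n/r_n\to0.
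\end{equation}
Condition (R2) will be used in the form
\begin{equation}\label{eq:slope}
\phi(j')-\phi(j)\ge\lfloor(j'-j)/H\rfloor\qquad(j'\ge j).
\end{equation}

\subsection{Minimal covers}
The interval $J$ contains at least $|J|/(2r_n)$ disjoint open intervals of length $r_n$. The set $E$ is a union of $2^n$ pieces of level $n$, each of which meets at most two of these intervals. Hence one of the intervals is covered by at most $4\cdot2^nr_n/|J|$ pieces, and this quantity is bounded along a subsequence.

We may therefore define $k\ge1$ as the least integer with the following property: for some $\gamma_0>0$ and infinitely many $n$, an open interval of length $\gamma_0r_n$ is covered by $k$ pieces of level $n$. Put $\gamma=1/(12k)$. By minimality, for large $m$,
\begin{equation}\label{eq:minimal}
\text{no open interval of length $\gamma r_m$ is covered by fewer than $k$ pieces of level $m$.}
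\end{equation}
Fix an integer $h$ with $(2/3)^h\le\gamma/10$. Then
\begin{equation}\label{eq:h}
r_{n+h}\le\frac{\gamma}{10}\,r_n,\qquad R_{j+h}\le\frac{\gamma}{10}\,R_j\le\frac{R_j}{100}.
\end{equation}

\begin{definition}
A \emph{frame of level $n$} consists of an open interval $I$ of length $\gamma r_n$ and pieces $P^1,\dots,P^k$ of level $n$ that cover $I$ and whose hulls all contain $I$. A \emph{refinement} of it is a frame whose interval lies in $I$ and whose $i$-th piece is a subpiece of $P^i$ for every $i$.
\end{definition}

When Lemma~\ref{lem:refine} is applied to an interval covered by $k$ pieces, it produces a frame. Indeed, by~\eqref{eq:minimal} each of the $k$ pieces must contribute a subpiece to the cover of $I'$.

\begin{lemma}\label{lem:frames}
There are frames of every sufficiently large level. If $(I;P^1,\dots,P^k)$ is a frame of large level $n$ and $m\ge n+h$, then the frame has a refinement of level $m$, and some subpiece of $P^1$ of level $m$ has its hull inside $I$.
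\end{lemma}

\begin{proof}
By~\eqref{eq:basic} and~\eqref{eq:h}, Lemma~\ref{lem:refine} gives a refinement of each level between $n+h$ and $n+2h$, and iteration gives all levels $m\ge n+h$. To obtain a first frame, apply the same lemma to one of the covers in the definition of $k$, with $m-n$ a constant depending on $\gamma_0$.

It suffices to prove the last assertion for $m=n+h$. The midpoint of $I$ lies in the hull of $P^1$, hence in one of the intervals $\min P^1+[q\ell,(q+1)\ell]$ of~\eqref{eq:grid}. Every point of the hull of $P^1_q$ is then within distance $\ell+\omega_n\le3r_m<|I|/2$ of this midpoint.
\end{proof}

\subsection{Separation of grids}
Fix the constants
\[
B=H(H+h),\qquad W=B+h,\qquad D=W+2h.
\]
By~\eqref{eq:slope} and (R3), and then~\eqref{eq:h},
\begin{equation}\label{eq:B}
\omega_{t_v}\le R_{\phi(p)+H+h}\le\frac{\gamma}{10}\,R_{\phi(p)+H}\qquad(v\ge p+B).
\end{equation}

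\begin{definition}
In a frame of level at most $t_v$, an index $i\in\{2,\dots,k\}$ is \emph{separated at time $v$} if
\[
\dist\bigl(\Gamma_{t_v}(P^1),\Gamma_{t_v}(P^i)\bigr)\ge R_{v+W}.
\]
\end{definition}

Separation at time $v$ is inherited by every refinement of level at most $t_v$. The next lemma exchanges it for separation at a later time.

\begin{lemma}[Renewal]\label{lem:renewal}
Suppose that $i$ is separated at time $v$ in a frame of level $t_j$, where
\[
j+D\le v\le\phi(j)-D.
\]
Then the frame has a refinement of level $t_{v+W+h}$ in which $i$ is separated at time $\phi(j+h)-h$.
\end{lemma}

\begin{proof}
Put
\[
p=j+h,\qquad v'=\phi(p)-h,\qquad N=t_p+1,\qquad a=t_v,\qquad m=t_{v+W+h}.
\]
Then $N\le a\le m\le t_{v'}$. By (R3) and~\eqref{eq:h},
\begin{equation}\label{eq:renewal-scales}
|d_N|\le\omega_{t_j}\le R_{v+D}\le\frac{\gamma}{10}\,r_m,\qquad r_m\le\frac{R_{v+W}}{100}\le\frac{r_a}{100}.
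\end{equation}

By Lemma~\ref{lem:frames}, there is a subpiece $f+E_{N-1}$ of $P^1$ whose hull lies in $I$. Let $Q^-$ and $Q^+$ be its subpieces of level $a$ given by the words $01\dots1$ and $10\dots0$. With $z=f+x_N\in\Gamma_a(P^1)$ we have $\min Q^+=z$ and $\max Q^-=z-d_N$, so that
\begin{equation}\label{eq:shift}
\min Q^+-\min Q^-=r_a+d_N.
\end{equation}
By~\eqref{eq:renewal-scales}, the intervals $I^-=(z-2r_m,z-r_m)$ and $I^+=(z+r_m,z+2r_m)$ lie in the hulls of $Q^-$ and $Q^+$, respectively, and hence in $I$. Applying Lemma~\ref{lem:refine} to them, we obtain two refinements $\mathcal F^-$ and $\mathcal F^+$ of level $m$.

The interval of $\mathcal F^\pm$ has length $\gamma r_m>2\omega_{t_j}$ and lies in the hull of $Q^\pm$. By Lemma~\ref{lem:overlap}, the first piece of $\mathcal F^\pm$ is therefore a subpiece of $Q^\pm$. On the other hand, $(z-2r_m,z+2r_m)$ avoids $\Gamma_a(P^i)$, because $i$ is separated at time $v$. By the same lemma, the $i$-th pieces of $\mathcal F^-$ and $\mathcal F^+$ are subpieces of a single subpiece $Q$ of $P^i$ of level $a$.

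Put $\delta=|d_N|$ and $\ell=2^{a-t_{v'}}r_a$. By (R3),
\[
R_{\phi(p)+H}\le\delta\le\omega_{t_p}\le R_{\phi(p)}\le R_{v'}/100.
\]
We have $v\ge p+B$ and $v'+W=\phi(p)+B\ge\phi(p)+H+h$. Hence \eqref{eq:B}, \eqref{eq:h} and~\eqref{eq:grid} give
\[
\omega_a\le\delta/100,\qquad R_{v'+W}\le\delta/100,\qquad\ell\ge R_{v'}-\omega_a\ge2\delta.
\]
Suppose that $i$ is separated at time $v'$ in neither refinement. Then, for both signs, the distance between $\Gamma_{t_{v'}}(Q^\pm)$ and $\Gamma_{t_{v'}}(Q)$ is less than $R_{v'+W}$. Since $Q^\pm$ and $Q$ have level $a$, it follows from~\eqref{eq:grid} that
\[
\dist(\min Q^\pm-\min Q,\ \ell\Z)\le R_{v'+W}+2\omega_a\le3\delta/100.
\]
Subtracting, and using~\eqref{eq:shift} and $r_a\in\ell\Z$, we get $\dist(d_N,\ell\Z)\le6\delta/100$. But this distance equals $\delta>0$, because $\ell\ge2\delta$. So one of the two refinements has the required property.
\end{proof}

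A positive $d_M$ now forces a new index to be separated.

\begin{lemma}[Separation at a gap]\label{lem:gap}
Consider a frame of level $t_j$ and an index $M$ with
\[
d_M>0,\qquad t_\mu<M\le t_{\mu+1},\qquad j+D\le\mu\le\phi(j)-D.
\]
Let $A\subset\{2,\dots,k\}$, and suppose that each $i\in A$ is separated at some time in $[\mu+D,\phi(j)-D]$. Then some index in $\{2,\dots,k\}\setminus A$ is separated at time $\mu$.
\end{lemma}

\begin{proof}
Assume the contrary. Put $n=t_j$, $m=t_{\mu+B}\ge M$ and $\rho=R_{\mu+W}$. Then
\[
d_M\le\omega_n\le R_{\mu+D}\le\rho\le r_m/100.
\]
Choose a subpiece $f+E_{M-1}$ of $P^1$ whose hull lies in $I$, and put
\[
z=f+x_M\in\Gamma_M(P^1),\qquad G=(z-d_M,z)\subset I.
\]
We claim that $G$ meets at most one subpiece of level $m$ of each $P^i$, and that it does not meet $P^1$.

Let $i\in A$ be separated at a time $v\in[\mu+D,\phi(j)-D]$. Then $m\le t_v$, so the interval $U=(z-R_{v+W},z+R_{v+W})$ avoids $\Gamma_m(P^i)$. Since $\omega_n\le R_{v+D}<R_{v+W}$, we have $G\subset U$ and $|U|>2\omega_n$. The claim for $i$ follows from Lemma~\ref{lem:overlap}.

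Now let $i\notin A$, the value $i=1$ included, and put $\ell=2^{n-M}r_n$. By~\eqref{eq:grid}, the point $z$ is within $\omega_n$ of $\min P^1+q_1\ell$, where the odd integer $q_1$ is the number of the subpiece $z+E_M$. The sets $\Gamma_{t_\mu}(P^1)$ and $\Gamma_{t_\mu}(P^i)$ are at distance less than $\rho$, and $t_\mu\le M-1$. Therefore
\[
\dist(\min P^i-\min P^1,\ 2\ell\Z)\le\rho+2\omega_n.
\]
Consequently, there is an odd integer $q_i$ such that every point of $G$ is within $\rho+4\omega_n$ of $y=\min P^i+q_i\ell$.

Put $\ell'=2^{n-m}r_n$. If a subpiece $P^i_s$ of level $m$ meets $G$, then by~\eqref{eq:grid} the distance from $y$ to $\min P^i+[s\ell',(s+1)\ell']$ is at most
\[
\rho+5\omega_n<r_m-\omega_n\le\ell'.
\]
Hence $s=2^{m-M}q_i-1$ or $s=2^{m-M}q_i$. If both subpieces exist, their words agree before position $M$ and continue with $01\dots1$ and $10\dots0$, because $q_i$ is odd. The second subpiece then lies to the right of the first, at distance exactly $d_M$. The open interval $G$ has length $d_M$, so it cannot meet both. For $i=1$ it is precisely the interval between them and meets neither. This proves the claim.

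Thus $G$ is covered by at most $k-1$ pieces of level $m$. Put $m'=t_{\phi(\mu)+H}$, which is at least $m$ by (R1). We have $|G|\ge r_{m'}$ by (R3), and $\omega_m\le\gamma r_{m'}/10$ by~\eqref{eq:B}. Lemma~\ref{lem:refine} gives an open interval of length $\gamma r_{m'}$ covered by at most $k-1$ pieces of level $m'$, contrary to~\eqref{eq:minimal}.
\end{proof}

\subsection{Schedules}
It remains to keep several indices separated while we wait for the next positive $d_M$. Put
\[
S=HD,\qquad c=\frac1{6H},\qquad\Delta=8Sc^{-k}.
\]

\begin{definition}
Let $\nu\ge0$ and $g\ge8S$. A \emph{$\nu$-schedule with spacing $g$} consists of times
\[
v_0<v_1<\dots<v_\nu\le\phi(v_0)
\]
whose consecutive differences are at least $g$, a frame of level $t_{v_0+S}$, and distinct indices $i_1,\dots,i_\nu\in\{2,\dots,k\}$ such that $i_l$ is separated at time $v_l$ in this frame for $1\le l\le\nu$.
\end{definition}

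\begin{lemma}[Moving a schedule]\label{lem:schedule}
Let $0\le\nu\le k-1$, and suppose that there are $\nu$-schedules with spacing $\Delta$ and arbitrarily large $v_0$. Then for every sufficiently large integer $\mu$ there is a $\nu$-schedule with spacing $\Delta$ such that $v_0+\Delta\le\mu\le\phi(v_0)$ and, if $\nu\ge1$, also $\mu+\Delta\le v_1$.
\end{lemma}

\begin{proof}
For $\nu=0$ take $v_0=\mu-\Delta$ and use (R1) and Lemma~\ref{lem:frames}. Let $\nu\ge1$.

We first describe a single step. Take a $\nu$-schedule with spacing $8S$ and an integer $p$ such that
\begin{equation}\label{eq:step}
v_0+2S\le p\le v_1-2S,\qquad v_{\nu+1}:=\phi(p)-h\ge v_\nu+8S.
\end{equation}
Put $j=p-h$. Then $j\ge v_0+S+h$, so we can refine the frame to level $t_j$. By~\eqref{eq:slope},
\[
j+D\le v_1\le\phi(v_0)\le\phi(j)-D.
\]
Lemma~\ref{lem:renewal} gives a refinement of level $t_{v_1+W+h}$ in which $i_1$ is separated at time $v_{\nu+1}$. Since $S\ge W+2h$, we can refine it further to level $t_{v_1+S}$. The separations at the times $v_2,\dots,v_{\nu+1}$ are inherited, and $v_{\nu+1}\le\phi(v_1)$. We have obtained a $\nu$-schedule with spacing $8S$, times $v_1,\dots,v_{\nu+1}$ and indices $i_2,\dots,i_\nu,i_1$.

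Next we iterate this step. Start from a schedule with spacing $\Delta$ and with $v_0$ so large that $\phi(p)-p-h\ge\Delta$ for all $p\ge v_0$. For $l\ge1$ define recursively
\[
g_l=v_l-v_{l-1},\qquad p_l=\Bigl\lfloor\frac{v_{l-1}+v_l}2\Bigr\rfloor,\qquad v_{l+\nu}=\phi(p_l)-h,
\]
and put $g_0=0$. We claim that $g_m\ge8S$ for all $m\ge1$ and that $g_m\to\infty$.

Let $m>\nu$, and suppose that $g_1,\dots,g_{m-1}\ge8S$. For $1\le l\le m-\nu$, both $p_l-v_{l-1}$ and $v_l-p_l$ are at least $g_l/3$, and $cg_l\ge D\ge h+1$. Moreover, $g_{\nu+1}\ge\phi(p_1)-\phi(v_0)-h$, and $g_{l+\nu}=\phi(p_l)-\phi(p_{l-1})$ for $l\ge2$. Hence \eqref{eq:slope} gives
\begin{equation}\label{eq:spread}
g_{l+\nu}\ge\frac{g_{l-1}+g_l}{3H}-1-h\ge c\,(g_{l-1}+g_l)\qquad(1\le l\le m-\nu).
\end{equation}
If $m\le\nu^2+\nu$, at most $\nu$ applications of~\eqref{eq:spread} lead back to one of $g_1,\dots,g_\nu$, and so $g_m\ge c^\nu\Delta\ge8S$. Otherwise put $l=m-\nu^2-\nu\ge1$. Iterating~\eqref{eq:spread} $\nu$ times, we get
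\[
g_m\ge c^\nu(g_l+\dots+g_{l+\nu})=c^\nu(v_{l+\nu}-v_{l-1})\ge c^\nu\bigl(\phi(p_l)-p_l-h\bigr)\ge8S.
\]
This completes the induction, and by (R1) the last estimate also shows that $g_m\to\infty$. In particular, the conditions~\eqref{eq:step} hold at every step, with $p=p_l$ at the $l$-th step.

Finally, let $\mu$ be large, and let $l$ be the least index with $v_l>\mu-\Delta$. Perform only the steps $1,\dots,l-1$, with the same numbers $p_1,\dots,p_{l-1}$, except that $p_{l-\nu}$ is replaced by $p_{l-\nu}+2H\Delta$. The only time that changes is $v_l$, which becomes $v_l'\ge v_l+2\Delta$ by~\eqref{eq:slope}. Since $g_m\to\infty$, for large $\mu$ we have $p_{l-\nu}+2H\Delta\le v_{l-\nu}-2S$ and, if $\nu\ge2$,
\[
v_{l+1}-v_l'=\phi(p_{l-\nu+1})-\phi(p_{l-\nu}+2H\Delta)\ge\Delta.
\]
Thus all these steps remain admissible. They end with a schedule with times
\[
v_{l-1},\ v_l',\ v_{l+1},\ \dots,\ v_{l+\nu-1},
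\]
where the list stops at $v_l'$ if $\nu=1$. For large $\mu$ it has spacing $\Delta$, and it satisfies $v_{l-1}+\Delta\le\mu$ and $\mu+\Delta\le v_l'\le\phi(v_{l-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We show by induction that for $0\le\nu\le k$ there are $\nu$-schedules with spacing $\Delta$ and arbitrarily large $v_0$. For $\nu=0$ this follows from Lemma~\ref{lem:frames}.

Assume it for some $\nu\le k-1$. Choose a large $M$ with $d_M>0$, define $\mu$ by $t_\mu<M\le t_{\mu+1}$, and take the schedule given by Lemma~\ref{lem:schedule}. Since $\phi(v_0)\ge\mu$, the time $v_0$ tends to infinity with $M$. For $j=v_0+S$ we have $j+D\le\mu$ and $\phi(v_0)\le\phi(j)-D$. So Lemma~\ref{lem:gap} applies with $A=\{i_1,\dots,i_\nu\}$, and gives an index outside $A$ that is separated at time $\mu$. The same frame therefore carries a $(\nu+1)$-schedule with spacing $\Delta$ and times $v_0,\mu,v_1,\dots,v_\nu$.

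For $\nu=k$ we obtain $k$ distinct elements of $\{2,\dots,k\}$, which is absurd. Hence the compact perfect set $E$ contains no interval.
\end{proof}

\section{The ratio and root tests}\label{sec:tests}

\begin{theorem}[Ratio test]\label{thm:ratio}
Suppose that $x_{n+1}/x_n\to1/2$, that $\liminf2^nx_n<\infty$, and that $\limsup|d_{n+1}/d_n|<1$. If $d_n>0$ for infinitely many $n$, then $E(x)$ is a Cantor set.
\end{theorem}

\begin{proof}
Choose $\theta<1$ with $0<|d_{n+1}|\le\theta|d_n|$ for large $n$. Then $\omega_{j+1}\le\theta\omega_j$ and $|d_{j+1}|\ge(1-\theta)\omega_j$ for large $j$. Take $t_j=j$, and define $\phi(j)$ by
\[
r_{\phi(j)+1}<\omega_j\le r_{\phi(j)}.
\]
This function is nondecreasing, and (R1) follows from~\eqref{eq:basic}. Choose $H$ with $\theta^H\le1/3$ and $(2/3)^{H-1}\le1-\theta$. Then, again by~\eqref{eq:basic},
\[
\omega_{j+H}\le\tfrac13r_{\phi(j)}\le r_{\phi(j)+1},\qquad|d_{j+1}|\ge(1-\theta)r_{\phi(j)+1}\ge r_{\phi(j)+H}.
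\]
These inequalities give (R2) and (R3), so Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{lemma}\label{lem:measure}
If $\sum2^n|d_n|<\infty$, then $2^nr_n$ converges, and $\lambda(E)>0$ if and only if its limit is positive.
\end{lemma}

\begin{proof}
Convergence follows from $2^nr_n=2^{n-1}r_{n-1}-2^{n-1}d_n$. Since $\lambda(E)\le2^nr_n$, the set $E$ is null if the limit is $0$. The unions of the hulls of the subpieces of $E_n$ of level $m$ decrease to $E_n$, and the passage from level $m-1$ to level $m$ removes a set of measure at most $2^{m-n-1}|d_m|$. Hence
\[
\lambda(E)\ge\lambda(E_n)\ge2^{-n}\Bigl(2^nr_n-\sum_{m>n}2^m|d_m|\Bigr),
\]
which is positive for large $n$ if the limit is positive.
\end{proof}

\begin{theorem}[Root test]\label{thm:root}
Suppose that $|d_n|^{1/n}\to\theta\in(0,1/2)$. If $d_n>0$ for infinitely many $n$, then $E(x)$ is a Cantor set.
\end{theorem}

\begin{proof}
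By Lemma~\ref{lem:measure}, we may assume that $2^nr_n$ has a positive limit, since otherwise $E$ is null. Then $2^nx_n$ has the same limit, and it remains to verify (R1)--(R3). Write $\theta=2^{-\kappa}$ with $\kappa>1$. We have
\begin{equation}\label{eq:asymptotic}
-\log_2r_n\sim n,\qquad-\log_2|d_n|\sim\kappa n,\qquad-\log_2\omega_n\sim\kappa n.
\end{equation}
Take positive integers $N_i\to\infty$ with $N_i\le N_{i+1}\le N_i+1$. Let $s_0<s_1<\cdots$ enumerate the numbers $\kappa^{i+q/N_i}$ with integers $i\ge0$ and $0\le q<N_i$. Put $t_j=\lfloor s_j\rfloor$, and let $\psi(j)$ be the largest index with $s_{\psi(j)}\le\kappa s_j$.

If $\kappa^i\le s_j<\kappa^{i+1}$, then $(s_j,\kappa s_j]$ contains at least $N_i$ of the enumerated numbers, and $(\kappa s_j,\kappa s_{j+1}]$ contains one or two of them. Thus $\psi(j)-j\to\infty$ and $\psi(j+1)-\psi(j)\in\{1,2\}$. In particular,
\[
s_{\psi(j)}\le\kappa s_j<\kappa s_{j+1}<s_{\psi(j)+3}.
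\]
The relative errors in~\eqref{eq:asymptotic}, and those caused by taking integer parts, tend to $0$ at a rate independent of $(N_i)$. We let $N_i$ grow so slowly that these errors are $o(1/N_i)$ for $n\ge\kappa^{i-1}$. They are then negligible compared with $s_{j+1}/s_j-1$. Consequently, for large $j$, the sequence $(t_j)$ is strictly increasing and
\[
\omega_{t_j}\le R_{\psi(j)-1},\qquad|d_n|\ge R_{\psi(j)+4}\quad(t_j<n\le t_{j+1}).
\]
So $x$ is regular with $\phi=\psi-1$ and $H=5$, and Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{corollary}[The first Jones problem]\label{cor:jones}
The achievement sets of the sequences \eqref{eq:jones} and \eqref{eq:problem3} are Cantor sets of positive Lebesgue measure. This answers Problems~2 and~3 of \cite{GPW}.
\end{corollary}

\begin{proof}
For~\eqref{eq:jones} we have $d_n=\frac54(-\frac13)^n$. For~\eqref{eq:problem3}, write $x_{2n}=4^{-n}-e_n$, where $e_n\sim16^{-n}$. Then
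\[
d_{2n-1}=\sum_{l\ge n}e_l\sim\tfrac{16}{15}\,16^{-n},\qquad d_{2n}=-e_n+\sum_{l>n}e_l\sim-\tfrac{14}{15}\,16^{-n}.
\]
Theorem~\ref{thm:root} applies with $\theta=1/3$ and $\theta=1/4$, respectively. In both cases $2^nr_n\to1$, so the measure is positive by Lemma~\ref{lem:measure}.
\end{proof}

\begin{example}
Let $x_n=2^{-n}+\sigma_n\theta^n$, where $0<\theta<1/2$ and the signs $\sigma_n=\pm1$ are arbitrary. Then $|d_n-\sigma_n\theta^n|\le\theta^{n+1}/(1-\theta)$, and $\theta/(1-\theta)<1$. Hence $E(x)$ is a Cantor set of positive measure if $\sigma_n=1$ infinitely often, and a finite union of intervals otherwise.
\end{example}

A linear recurrence sequence has the form $u_n=\sum_iP_i(n)\alpha_i^n$, with distinct nonzero \emph{roots} $\alpha_i$ and nonzero polynomials $P_i$. It is \emph{nondegenerate} if no quotient of two distinct roots is a root of unity, and it has a \emph{dominant root} if only one root has maximal modulus. We use the following consequence of the subspace theorem: a nonzero nondegenerate linear recurrence sequence of algebraic numbers satisfies
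\begin{equation}\label{eq:growth}
\lim_{n\to\infty}|u_n|^{1/n}=\max_i|\alpha_i|.
\end{equation}
This goes back to Evertse and to van der Poorten and Schlickewei; see \cite[Chapter~2]{EPSW} and \cite[Appendix]{FH}.

\begin{corollary}\label{cor:lrs}
Let $x$ be a positive and summable linear recurrence sequence of algebraic numbers that is nondegenerate and has a dominant root. Then $E(x)$ is not a Cantorval.
\end{corollary}

\begin{proof}
Let $P(n)q^n$ be the dominant term of $x_n$. Necessarily $0<q<1$. If $q\ne1/2$, then $x_n/r_n\to(1-q)/q\ne1$. If $q=1/2$ and $P$ is not constant, then $d_n\sim-2P'(n)2^{-n}$. In these cases $d_n$ eventually has constant sign, and Kakeya's theorems apply. In the remaining case the dominant term cancels in $d_n$. Then $(d_n)$ is either zero or a nondegenerate linear recurrence sequence of algebraic numbers whose roots have modulus less than $1/2$. We conclude by~\eqref{eq:growth} and Theorem~\ref{thm:root} if $d_n>0$ infinitely often, and by Kakeya's theorem otherwise.
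\end{proof}

\section{Cantorvals at the limits of the tests}\label{sec:sharp}

\begin{lemma}\label{lem:residues}
Let $x_n=k_n2^{-\pi(n)}$ be a summable sequence, where the $k_n$ are positive odd integers and $\pi$ is an injective map whose image contains every integer greater than some integer $b$. Then $E(x)$ contains an interval.
\end{lemma}

\begin{proof}
Fix $N>b$, and consider the $2^{N-b}$ subsums of the terms with $b<\pi(n)\le N$. They lie in $2^{-N}\Z$. They are pairwise incongruent modulo $2^{-b}$, as one sees from the largest $\pi(n)$ at which two of them differ. So the closed set $E+2^{-b}\Z$ contains $2^{-N}\Z$ for every $N>b$, and hence equals $\R$. By Baire's theorem, $E$ has an interior point.
\end{proof}

Let $L\ge1$, and let $1=s_1<s_2<\cdots$ be integers with $2\le s_{j+1}-s_j\to\infty$. Define
\begin{equation}\label{eq:delayed}
x_n=\begin{cases}2^{-s_j}-2^{-s_{j+L}},&n=s_j,\\2^{-n},&n\notin\{s_1,s_2,\dots\}.\end{cases}
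\end{equation}
For $L=1$ this is a hybrid series of \cite{PVV}, divided by $2$.

\begin{lemma}[Delayed hybrid series]\label{lem:delayed}
The sequence~\eqref{eq:delayed} is decreasing, satisfies $2^nx_n\to1$, and generates a Cantorval. Moreover, $|d_n|$ is nonincreasing and
\begin{equation}\label{eq:delayed-size}
\tfrac23\,2^{-s_{j+L}}\le|d_n|\le\tfrac43\,2^{-s_{j+L}}\qquad(s_{j-1}<n\le s_j).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow from the conditions on $s_{j+1}-s_j$. Put $\tau_j=\sum_{i\ge j}2^{-s_{i+L}}$, so that $\tau_{j+1}\le\frac132^{-s_{j+L}}$. We have
\[
d_n=\tau_j>0\quad(s_{j-1}<n<s_j),\qquad d_{s_j}=\tau_{j+1}-2^{-s_{j+L}}.
\]
This gives the assertions about $|d_n|$. By Kakeya's theorem, it also shows that $E$ is not a finite union of intervals. Finally, Lemma~\ref{lem:residues} applies with $\pi(s_j)=s_{j+L}$ and $\pi(n)=n$ for all other $n$, since the only positive integers omitted by $\pi$ are $s_1,\dots,s_L$.
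\end{proof}

\begin{theorem}\label{thm:sharp}
Let $0\le\alpha\le\beta\le1/2$, and exclude the case $0<\alpha=\beta<1/2$. Then some sequence of the form~\eqref{eq:delayed} satisfies $\liminf|d_n|^{1/n}=\alpha$ and $\limsup|d_n|^{1/n}=\beta$.
\end{theorem}

\begin{proof}
Put $a=-\log_2\beta$ and $b=-\log_2\alpha$, so that $1\le a\le b\le\infty$. By~\eqref{eq:delayed-size}, we need
\begin{equation}\label{eq:targets}
\liminf_{j\to\infty}\frac{s_{j+L}}{s_j}=a,\qquad\limsup_{j\to\infty}\frac{s_{j+L+1}}{s_j}=b.
\end{equation}
We set $s_{j+1}=\lceil\rho_js_j\rceil+j+1$ with suitable $\rho_j\ge1$. Then $s_j\ge j^2/2$, and so $s_{j+1}/s_j=\rho_j+o(1)$. If $a=b=1$, take $L=1$ and $\rho_j=1$. If $a=b=\infty$, take $L=1$ and $\rho_j=j$. If $a<b$, choose $L$ with $a^{1/L}\le b^{1/(L+1)}$, and let $\rho_j$ take the values $a^{1/L}$ and $b^{1/(L+1)}$ alternately, on runs of indices whose lengths tend to infinity. When $b=\infty$, replace the second value by $a+j$. In each case~\eqref{eq:targets} holds.
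\end{proof}

\begin{proposition}\label{prop:ratio-sharp}
Theorem~\ref{thm:ratio} fails if either of its first two hypotheses is omitted, or if the third is replaced by $0<|d_{n+1}|\le|d_n|$.
\end{proposition}

\begin{proof}
The Guthrie--Nymann sequence $x_{2n-1}=3\cdot4^{-n}$, $x_{2n}=2\cdot4^{-n}$ generates a Cantorval \cite{GN}. It has $d_n=\frac13(-\frac12)^n$, and $2^nx_n$ is bounded, so only the first hypothesis fails.

For the second hypothesis we use linearly growing numerators, as in \cite{PRISM}. Let
\[
x_n=\frac{2n+13+12(-1)^n}{2^n},\qquad\text{so that}\qquad d_n=\frac{16(-1)^n-4}{2^n}.
\]
Here $x_{n+1}/x_n\to1/2$ and $|d_{n+1}/d_n|\le5/6$. The achievement set contains an interval by Lemma~\ref{lem:residues}, although $d_n>0$ for even $n$.

The last assertion follows from Lemma~\ref{lem:delayed}.
\end{proof}

\section{Cycles of integer maps and undecidability}\label{sec:undecidable}

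\subsection{The achievement set of a map}
Let $\N=\{1,2,\dots\}$, and let $T\colon\N\to\N$ have finite fibers. A \emph{cycle} of $T$ is the orbit of a periodic point. We call $i$ a \emph{peak} of $T$ if $T(i)<i$ and $i=T(i')$ for some $i'<i$. Let $x^T$ be the sequence consisting of the terms
\begin{equation}\label{eq:map-series}
\frac4{8^m},\qquad\frac2{8^m},\qquad\frac2{8^m},\qquad\frac1{8^m}+\sum_{i\in T^{-1}(m)}\frac1{8^i}\qquad(m\in\N).
\end{equation}
In a subsum, let $\varepsilon_m$ record whether the fourth of these terms is used. Collecting equal powers of $8$, we find
\begin{equation}\label{eq:map-set}
E(x^T)=\Bigl\{\sum_{i\ge1}\frac{2a_i+\varepsilon_i+\varepsilon_{T(i)}}{8^i}:a_i\in\{0,1,2,3,4\},\ \varepsilon_i\in\{0,1\}\Bigr\}.
\end{equation}
The numerators in~\eqref{eq:map-set}, which we call \emph{digits}, lie between $0$ and $10$.

\begin{theorem}[Cycle criterion]\label{thm:cycles}
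The set $E(x^T)$ is a Cantor set if and only if $T$ has infinitely many cycles. If $T$ has finitely many cycles and infinitely many peaks, then $E(x^T)$ is a Cantorval.
\end{theorem}

\begin{proof}
Suppose that $T$ has infinitely many cycles, and fix $n$. Distinct cycles are disjoint, so some cycle $C$ lies in $(n,\infty)$. Put $e_i=5$ for one element $i$ of $C$, and $e_i=4$ for all other $i>n$. We claim that
\[
y=\frac q{8^n}+\sum_{i>n}\frac{e_i}{8^i}\notin E(x^T)\qquad(q\in\Z).
\]
Otherwise $y$ has a representation~\eqref{eq:map-set} with digits $b_i$. For $i\ge n$ the number
\[
\tau_i=\sum_{l>i}(b_l-e_l)8^{i-l}
\]
is then an integer, and it lies in $[-5/7,6/7]$, so it vanishes. Hence $b_i-e_i=8\tau_{i-1}-\tau_i=0$ for $i>n$. It follows that $\sum_{i\in C}b_i$ is odd. But $T$ permutes $C$, so this sum equals $2\sum_{i\in C}(a_i+\varepsilon_i)$. This contradiction proves the claim. Since $n$ and $q$ are arbitrary, $E(x^T)$ contains no interval.

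Suppose next that $T$ has finitely many cycles, and let $n$ be an upper bound for its periodic points. Put $e_i=2$ for $i\le n$, and choose $e_i\in\{1,\dots,8\}$ arbitrarily for $i>n$. Consider the multigraph on $\N$ that has, for each $i$, one edge joining $i$ to $T(i)$ with label $e_i$. Each vertex is the origin of exactly one edge, so the circuits of this multigraph are exactly the cycles of $T$. The labels along every circuit thus have even sum. By adding labels modulo $2$ along paths from a fixed vertex in each component, we obtain $\varepsilon_i\in\{0,1\}$ with
\[
\varepsilon_i+\varepsilon_{T(i)}\equiv e_i\pmod2\qquad(i\in\N).
\]
The number $e_i-\varepsilon_i-\varepsilon_{T(i)}$ is even and lies in $[-1,8]$, so it equals $2a_i$ with $0\le a_i\le4$. Therefore $\sum_ie_i8^{-i}\in E(x^T)$. These sums fill an interval of length $8^{-n}$.

Finally, let $i$ be a peak, and let $y\in E(x^T)$ be less than $2\cdot8^{-i}$. In any representation of $y$, the digits before position $i$ vanish, and $a_i=0$. The digits at the positions $T(i)$ and $i'$ show that $\varepsilon_{T(i)}=\varepsilon_i=0$. So the $i$-th digit vanishes too, and $y\le\frac{10}78^{-i}$. Hence the point $2\cdot8^{-i}$ of $E(x^T)$ is the right endpoint of a gap. Infinitely many peaks thus give infinitely many gaps, which proves the last assertion.
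\end{proof}

\subsection{Linear recurrence sequences}
A map $T\colon\N\to\N$ is of \emph{Collatz type} if, for some $K$, its restriction to each residue class modulo $K$ is affine with positive slope. Such a map has finite fibers and is specified by finitely many rational numbers. A rational linear recurrence sequence is specified by a recurrence and its initial values.

\begin{lemma}\label{lem:recurrence}
From a map $T$ of Collatz type one can compute a positive, nonincreasing and summable linear recurrence sequence of rational numbers whose achievement set has the same topological type as $E(x^T)$.
\end{lemma}

\begin{proof}
We shall rearrange $x^T$ and delete finitely many terms. This does not affect the type. Indeed, the original achievement set is a finite union of translates of the new one, so one of them contains an interval exactly when the other does. Also, Kakeya's criterion for a finite union of intervals depends only on a tail of the nonincreasing rearrangement.

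The map $T$ sends each residue class modulo $K$ onto an infinite arithmetic progression. Let $K'$ be a common multiple of the differences of these progressions. If $m=K'n+s$ with $s$ fixed and $n$ beyond a computable bound, the elements of $T^{-1}(m)$ are given by a fixed list of affine functions of $n$ with positive integer slopes. Thus, apart from finitely many terms, $x^T$ is the union of finitely many sequences
\[
y(n)=\sum_{l\ge1}c_l8^{-ln},
\]
where each sum is finite and the $c_l$ are nonnegative rational numbers, not all zero.

Call the least $l$ with $c_l>0$ the order of $y$. Splitting $y$ according to the residue of $n$ modulo $q$ gives $q$ sequences of the same form, with the order multiplied by $q$. We may therefore assume that all the sequences have the same order $l_0$. After shifting $n$ in each of them, we may also assume that $1\le c_{l_0}<8^{l_0}$. Number them $y_1,\dots,y_N$ in nonincreasing lexicographic order of their coefficients. Comparing leading terms, we can compute an $n_0$ such that
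\[
y_1(n)\ge y_2(n)\ge\dots\ge y_N(n)\ge y_1(n+1)\qquad(n\ge n_0),
\]
and such that all these numbers are among the terms of $x^T$. The sequence
\[
y_1(n_0),\dots,y_N(n_0),\ y_1(n_0+1),\dots,y_N(n_0+1),\ \dots
\]
is nonincreasing. It satisfies the recurrence with characteristic polynomial $\prod_l(X^N-8^{-l})$, where $l$ runs over the finitely many exponents that occur.
\end{proof}

Let $T_*$ be the $3n+1$ map: $T_*(i)=i/2$ for even $i$, and $T_*(i)=(3i+1)/2$ for odd $i$. It is a well-known conjecture that $T_*$ has only finitely many cycles; see \cite{Lagarias}.

\begin{corollary}\label{cor:collatz}
Consider the series with the terms $4\cdot8^{-m}$, $2\cdot8^{-m}$, $2\cdot8^{-m}$ and $z_m$ for $m\in\N$, where
\[
z_m=\begin{cases}8^{-m}+8^{-2m}+8^{-(2m-1)/3},&m\equiv2\pmod3,\\8^{-m}+8^{-2m},&\text{otherwise}.\end{cases}
\]
Its achievement set is a Cantorval if $T_*$ has finitely many cycles on $\N$, and a Cantor set otherwise. The same holds for the nonincreasing rational linear recurrence sequence obtained from it in Lemma~\ref{lem:recurrence}.
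\end{corollary}

\begin{proof}
These are the terms~\eqref{eq:map-series} for $T_*$, and every $i\equiv2\pmod6$ is a peak of $T_*$. Apply Theorem~\ref{thm:cycles}.
\end{proof}

\subsection{Counter machines}
A \emph{two-counter machine} has two counters with nonnegative integer values and finitely many states, among them an initial state and a different halting state. Every state other than the halting state carries one instruction. The instruction either increases a counter by one and passes to a prescribed state, or tests whether a counter is zero, decreases it by one if it is not, and passes to a state that depends on the outcome. By Minsky's theorem \cite[Chapter~14]{Minsky}, it is undecidable whether such a machine halts when it is started with both counters equal to zero.

\begin{theorem}[Undecidability of the topological type]\label{thm:undecidable}
From a two-counter machine one can compute a positive, nonincreasing and summable linear recurrence sequence $x$ of rational numbers such that $E(x)$ is a Cantor set if the machine halts from zero counters, and a Cantorval if it does not. Consequently, no algorithm distinguishes these two types for such sequences.
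\end{theorem}

\begin{proof}
Add two auxiliary states to the machine. Number all states $1,\dots,s$ so that $1$ is the initial state and $2,3$ are the auxiliary ones. Identify a pair $(q,N)$, where $1\le q\le s$ and $N\in\N$, with the positive integer $s(N-1)+q$. The exponents of $2$ and $3$ in $N$ represent the counters. Define $T$ as follows.
\begin{itemize}[leftmargin=2em]
\item In a state that carries an instruction, $T$ executes the instruction and then multiplies $N$ by $5$.
\item In the halting state, if $\gcd(N,30)>1$, then $T$ keeps the state and divides $N$ by its least prime factor. If $\gcd(N,30)=1$, then $T$ passes to $(1,N)$.
\item In the auxiliary states, $T(2,N)=(3,N)$ and $T(3,N)=(1,N)$.
\end{itemize}
This map is of Collatz type with $K=30s$. Every pair $(3,N)$ is a peak, and no cycle contains an auxiliary state.

Suppose that the machine halts, and let $u$ be coprime to $30$. The orbit of $(1,u)$ follows the computation to the halting state, removes the factors $2$, $3$ and $5$, and returns to $(1,u)$. The largest divisor of $N$ coprime to $30$ is constant along orbits, so different values of $u$ give different cycles. Thus $T$ has infinitely many cycles.

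Conversely, suppose that $T$ has a cycle. The cycle visits the halting state, since otherwise the exponent of $5$ would increase forever. It also leaves that state, since $N$ decreases as long as it stays there. So it contains a pair $(1,u)$ with $\gcd(u,30)=1$. From this pair the orbit follows the computation from zero counters, and it reaches the halting state. Hence the machine halts.

Therefore $T$ has infinitely many cycles if the machine halts, and none otherwise. The result follows from Theorem~\ref{thm:cycles} and Lemma~\ref{lem:recurrence}.
\end{proof}

\begin{remark*}
The machines that do not halt do not form a recursively enumerable set. So no effectively given list of algorithmically verifiable sufficient conditions can account for all the Cantorvals generated by rational linear recurrence sequences. Each sequence in Theorem~\ref{thm:undecidable} is a termwise sum of finitely many multigeometric sequences whose ratios are powers of $1/8$, with zero coefficients allowed. Our argument does not settle whether the type is decidable for a single multigeometric sequence with rational coefficients and an arbitrary rational ratio.
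\end{remark*}

\end{document}
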